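\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\abs}[1]{\left|#1\right|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Convergence for the Lorenz Psi Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In complex time, the Lorenz system has formal singular solutions given by
{\it psi series}, whose coefficients are polynomials in a logarithm.
Viswanath and \c{S}ahuto\u{g}lu proved that these series converge to true
solutions for all values of their two free constants. We prove their theorem
by one short induction, which shows that the $n$th term of the normalized
series is at most $\frac14\abs{t-t_0}^{n/2}$ near the singular point $t_0$.
The inductive step consists of the triangle inequality and the integration
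of a power. It uses no information about the degrees of the polynomials, no
solution formula for the recursion that defines them, and no majorant
equation. The same induction gives convergence on the other branches of the
logarithm.

\medskip
\noindent{\bf AMS:} 34M35, 34M25.
\end{abstract}

\section{Introduction}

The Lorenz system \cite{Lorenz} is
\begin{align}
\frac{dx}{dt} &= 10(y-x) \nonumber\\
\frac{dy}{dt} &= 28x-y-xz \nonumber\\
\frac{dz}{dt} &= -8z/3+xy.
\label{eqn-1-1}
\end{align}
Its real solutions exist for all real time, but singularities appear once
$t$ is allowed to be complex. Tabor and Weiss \cite{TW} found formal
expansions at such singularities, and the main theorem of Viswanath and
\c{S}ahuto\u{g}lu \cite{VS} says that these expansions represent true
solutions. The purpose of this paper is to give a simpler proof of that
theorem.

\subsection{Psi series and the main theorem}

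Fix complex numbers $t_0$ and $b$ with $\abs{b}=1$, and write
$$
\tau=t-t_0,\qquad \eta=\log(b\tau).
$$
Until Section 5, the logarithm is the principal one. Thus $\eta$ is analytic
on the slit disc
$$
\Delta_r=\{t:\abs{t-t_0}\le r\}\setminus\{t_0-\bar b p: p\ge0\}.
$$

\begin{defn}
A {\it psi series} is a formal Laurent series in $\tau$, with finitely many
negative powers, whose coefficients are polynomials in $\eta$. Psi series
are multiplied by the Cauchy rule and differentiated term by term with
$d\eta/dt=1/\tau$. A triple of psi series that satisfies \eqref{eqn-1-1}
under these operations is a {\it formal solution}.
\end{defn}

The formal solutions in question are
\begin{equation}
x=\sum_{m=-1}^\infty P_m(\eta)\tau^m,\qquad
y=\sum_{m=-2}^\infty Q_m(\eta)\tau^m,\qquad
z=\sum_{m=-2}^\infty R_m(\eta)\tau^m,
\label{eqn-1-2}
\end{equation}
with first coefficients as in Table \ref{table-1}. They are constructed in
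Section 3 and contain two free complex constants $C$ and $D$. The symmetry
$(x,y,z)\mapsto(-x,-y,z)$ of \eqref{eqn-1-1} produces a second family.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{center}
\begin{tabular}{c|c|c|c}
$n$ & $P_{n-1}$ & $Q_{n-2}$ & $R_{n-2}$\\\hline
$0$ & $2i$ & $-\frac15 i$ & $-\frac15$\\\hline
$1$ & $\frac{71}{9}i$ & $2i$ & $\frac{17}{9}$\\\hline
$2$ & $-\frac{9880}{81}i(\eta+C)$
    & $-\frac{349}{81}i-\frac{988}{81}i(\eta+C)$
    & $\frac{1385}{54}-\frac{988}{81}(\eta+C)$
\end{tabular}
\end{center}
\caption{The first coefficients of \eqref{eqn-1-2}. The constant $D$ enters
at $n=4$ through the condition $P_3(-C)=iD$. Both constants are normalized
as in \cite[Table 1]{VS}.}
\label{table-1}
\end{table}

The following statement contains Theorem 1.1 of \cite{VS} and its detailed
versions, Theorems 4.5 and 4.6 of that paper.

\begin{thm}
For all complex $C$ and $D$ there is an $r>0$, independent of $t_0$ and $b$,
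such that the psi series \eqref{eqn-1-2} of either family converge
absolutely and uniformly on $\Delta_r$. Their sums are analytic and satisfy
the Lorenz system \eqref{eqn-1-1} on $\Delta_r$.
\label{thm-1-1}
\end{thm}

The whole proof of convergence is in Section 4.1. Apart from calculus, it
uses only the facts that absolutely convergent series may be multiplied and
that uniformly convergent series of analytic functions may be differentiated
term by term.

\subsection{Logarithms and powers: the idea of the proof}

The coefficients of a psi series are unbounded as $\tau\to0$, and their
degrees grow. We avoid both difficulties by estimating whole terms. If $U$
is any polynomial and $n\ge1$, then
$\abs{U(\eta)\tau^n}\le\frac14\abs{\tau}^{n/2}$ on a small enough slit disc.
Half of the power of $\tau$ has been given up, and in return both the degree
of $U$ and the size of its coefficients have disappeared.

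It remains to find one radius that serves every $n$. The $n$th term is
obtained by integrating, against $d\tau/\tau$, an expression whose main part
is a sum of $n-1$ products of earlier terms. Each product is at most
$\frac1{16}\abs{\tau}^{n/2}$, and the integration contributes a factor
$2/n$. The total is less than $\frac18\abs{\tau}^{n/2}$, which leaves room
for the linear terms when $n$ is large. So the radius has to be adjusted for
only finitely many $n$.

\section{A brief history of convergence proofs}

The closest ancestor of our argument is the direct induction of Hille
\cite{Hille73,Hille74}, which Melkonian and Zypchen \cite{MZ} carried over
to the Lorenz system. We describe it as it is presented by Melkonian
\cite{Mel} and by Chern, Hwang and Mart\'{\i}nez \cite{CHM}. The linear
differential equation for the $n$th coefficient is solved by variation of
constants, and the matrix exponential is estimated by diagonalization. In
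the logarithmic case, the inductive hypothesis bounds the coefficient by a
power of a quantity such as $\abs{1-\eta}$, divided by $\sqrt{n+1}$.
Starting the induction requires control of the degrees. Continuing it
requires estimates for a convolution of reciprocal square roots and for the
integral of a power against an exponential. From this method we keep the
induction from a large index and the gain of a factor $1/n$ by integrating
from the singular point.

Viswanath and \c{S}ahuto\u{g}lu \cite{VS} measure a polynomial by the sum of
the moduli of its coefficients. They first bound the degrees, using a
cancellation at the step where $D$ enters. They then diagonalize the
recursion, estimate the scalar equations with the Laplace transform and an
inequality for factorials, and apply the implicit function theorem to the
generating function of a majorant sequence. Lemma \ref{lem-4-1} below and
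the triangle inequality take the place of their Lemmas 3.1 and 4.1--4.4.

There are also general theories. Kichenassamy and Littman \cite{KL} and
Kichenassamy and Srinivasan \cite{KS} treat logarithmic expansions by
reduction to Fuchsian equations, and Goriely \cite{Gor} relates psi series
to normal forms and unstable manifolds. Gontsov and Goryuchkina \cite{GG}
prove a convergence criterion for algebraic differential equations by way of
a reduced equation, a degree bound and a majorant equation. At the end of
their proof, the logarithm is bounded by a small negative power of the
variable. Bounds by fractional powers are also familiar from work on
nonlinear Fuchsian equations, such as that of G\'erard and Tahara \cite{GT}
and of Tahara and Yamane \cite{TY}.

Trading a logarithm for a power is therefore not a new device. Our
observation is that making the trade in the inductive hypothesis, and
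absorbing the linear part of the recursion instead of inverting it, removes
the need for all the auxiliary estimates just listed. No result from the
papers cited in this section is used below.

\section{Formal development}

This section repeats the standard formal calculation \cite{TW,MZ,VS} to the
extent needed to define the series. It is convenient to shift the indices
and put
$$
U_n=(x_n,y_n,z_n)=(P_{n-1},Q_{n-2},R_{n-2})\quad(n\ge0),\qquad U_{-1}=0,
$$
regarded as column vectors. Then \eqref{eqn-1-2} reads
\begin{equation}
(\tau x,\ \tau^2y,\ \tau^2z)=\sum_{n=0}^\infty U_n(\eta)\tau^n.
\label{eqn-3-1}
\end{equation}
Let a prime stand for $d/d\eta$. Compare the coefficients of $\tau^{n-2}$ in
the first equation of \eqref{eqn-1-1} and those of $\tau^{n-3}$ in the other
two. We find that \eqref{eqn-1-2} is a formal solution exactly when, for all
$n\ge0$,
\begin{align*}
x_n'+(n-1)x_n&=10y_n-10x_{n-1},\\
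y_n'+(n-2)y_n&=28x_{n-2}-y_{n-1}-\textstyle\sum_{j=0}^n x_jz_{n-j},\\
z_n'+(n-2)z_n&=-\tfrac83z_{n-1}+\textstyle\sum_{j=0}^n x_jy_{n-j},
\end{align*}
where terms with a negative index are zero. The constant vector
$U_0=(2i,-i/5,-1/5)$ satisfies the equations for $n=0$. For $n\ge1$,
separating the terms $j=0$ and $j=n$ gives
\begin{equation}
U_n'+nU_n=AU_n+F_n,
\label{eqn-3-2}
\end{equation}
where
\begin{equation}
A=\begin{pmatrix}1&10&0\\[2pt] \frac15&2&-2i\\[2pt] -\frac i5&2i&2\end{pmatrix},
\qquad
F_n=\begin{pmatrix}
-10x_{n-1}\\[2pt]
28x_{n-2}-y_{n-1}-\sum_{j=1}^{n-1}x_jz_{n-j}\\[2pt]
-\frac83z_{n-1}+\sum_{j=1}^{n-1}x_jy_{n-j}
\end{pmatrix}.
\label{eqn-3-3}
\end{equation}
The vector $F_n$ involves only $U_0,\dots,U_{n-1}$.

The matrix $A$ has eigenvalues $\lambda=-1,2,4$, with eigenvectors
\begin{equation}
v_{-1}=(-5i,\,i,\,1),\qquad v_2=(10i,\,i,\,1),\qquad v_4=(i,\,3i/10,\,-1/5).
\label{eqn-3-4}
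\end{equation}
In this basis, \eqref{eqn-3-2} splits into equations $\xi'+(n-\lambda)\xi=f$
with $f$ a polynomial. If $n\ne\lambda$, the operator on the left is
triangular on $1,\eta,\eta^2,\dots$ with nonzero diagonal. There is then
exactly one polynomial solution, and it has the degree of $f$. If
$n=\lambda$, the solutions are the antiderivatives of $f$. Hence
\eqref{eqn-3-2} always has a polynomial solution, and the only freedom is to
add a constant multiple of $v_2$ to $U_2$ and a constant multiple of $v_4$
to $U_4$.

From $F_1=(-20i,\,i/5,\,8/15)$ we get $U_1=(71i/9,\,2i,\,17/9)$. Next,
$F_2=(-710i/9,\,3167i/81,\,-562/27)$, and the general polynomial solution
for $n=2$ is
\begin{equation}
U_2=-\tfrac{988}{81}(\eta+C)\,v_2+\bigl(0,\,-\tfrac{349}{81}i,\,\tfrac{1385}{54}\bigr).
\label{eqn-3-5}
\end{equation}
Since the first entry of $v_4$ is nonzero, the choices at $n=4$ are
parametrized by the condition $x_4(-C)=iD$. Finally, $\eta$ does not appear
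explicitly in \eqref{eqn-3-2}, so the whole calculation may be done in the
variable $\eta+C$. We have proved the following lemma.

\begin{lem}
For all complex $C$ and $D$ there is exactly one formal solution
\eqref{eqn-1-2} that begins as in Table \ref{table-1} and has $P_3(-C)=iD$.
The vectors $U_n$ satisfy \eqref{eqn-3-2} for $n\ge1$. They are polynomials
in $\eta+C$ whose coefficients depend only on $D$.
\label{lem-3-1}
\end{lem}

By uniqueness, these are the series of \cite{VS}.

\section{Proof of convergence}

\subsection{Psi series solutions in the slit disc}

For a vector in $\mathbb{C}^3$, let $\abs{\cdot}$ be the largest modulus of
an entry. The moduli of the entries in any row of $A$ add up to at most
$11$. So \eqref{eqn-3-2} and \eqref{eqn-3-3} give, for $n\ge1$ and at every
point $\eta\in\mathbb{C}$,
\begin{equation}
\abs{U_n'+nU_n}\le 11\abs{U_n}+10\abs{U_{n-1}}+28\abs{U_{n-2}}
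+\sum_{j=1}^{n-1}\abs{U_j}\abs{U_{n-j}}.
\label{eqn-4-1}
\end{equation}
To prove convergence we need only this inequality and the fact that the
$U_n$ are polynomials.

\begin{lem}
Let $a\in\mathbb{C}$ and $0<r\le1$, and put $u_n(s)=U_n(a+\log s)\,s^n$ for
real $s>0$. If the bound
\begin{equation}
\abs{u_n(s)}\le\tfrac14 s^{n/2}\qquad(0<s\le r)
\label{eqn-4-2}
\end{equation}
holds for $1\le n<200$, then it holds for all $n\ge1$.
\label{lem-4-1}
\end{lem}

\begin{proof}
Let $n\ge200$ and assume \eqref{eqn-4-2} for the indices $1,\dots,n-1$. The
number
$$
M=\sup_{0<s\le r}s^{-n/2}\abs{u_n(s)}
$$
is finite, because $s^{n/2}$ times a polynomial in $\log s$ tends to $0$
with $s$. We have $s\,du_n/ds=(U_n'+nU_n)s^n$. Multiplying \eqref{eqn-4-1}
by $s^n$ and using $s\le1$, we get
\begin{align*}
s\abs{\frac{du_n}{ds}}
&\le 11\abs{u_n}+10s\abs{u_{n-1}}+28s^2\abs{u_{n-2}}
+\sum_{j=1}^{n-1}\abs{u_j}\abs{u_{n-j}}\\
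&\le\Bigl(11M+\frac{38}{4}+\frac{n}{16}\Bigr)s^{n/2}.
\end{align*}
Divide by $s$ and integrate from $0$, where $u_n$ has limit $0$. The result
is
$$
M\le\frac2n\Bigl(11M+\frac{38}{4}+\frac n{16}\Bigr)
=\frac{22M+19}{n}+\frac18\le\frac{11M+22}{100}.
$$
Hence $M\le22/89<1/4$.
\end{proof}

We can now prove Theorem \ref{thm-1-1}, together with a bound on the terms.

\begin{thm}
For all complex $C$ and $D$ there is an $r\in(0,1)$, independent of $t_0$
and $b$, such that
\begin{equation}
\abs{U_n(\eta)\tau^n}\le\tfrac14\abs{\tau}^{n/2}
\qquad(n\ge1,\ t\in\Delta_r),
\label{eqn-4-3}
\end{equation}
and such that the conclusions of Theorem \ref{thm-1-1} hold on $\Delta_r$.
\label{thm-4-2}
\end{thm}

\begin{proof}
Off the cut, $\eta=i\theta+\log s$ with $s=\abs{\tau}$ and
$\abs{\theta}<\pi$. For each fixed $n\ge1$, the quantity
$s^{n/2}\abs{U_n(i\theta+\log s)}$ tends to $0$ with $s$, uniformly in
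$\theta$. Choose $r\in(0,1)$ so that it is at most $1/4$ for $0<s\le r$,
$\abs{\theta}<\pi$ and $1\le n<200$. Lemma \ref{lem-4-1} with $a=i\theta$
then gives \eqref{eqn-4-3}.

By \eqref{eqn-3-1} and \eqref{eqn-4-3}, for $n\ge4$ the terms of
\eqref{eqn-1-2} that come from $U_n$ are at most $\frac14r^{n/2-2}$ in
modulus on $\Delta_r$. So the three series converge absolutely and uniformly
there. In the interior of $\Delta_r$ their sums are analytic and may be
differentiated term by term, by Weierstrass's theorem. By absolute
convergence, $xz$ and $xy$ are the sums of the Cauchy products. The formal
solution is therefore a true solution in the interior, and decreasing $r$
slightly takes care of the points with $\abs{\tau}=r$. The second family
follows from the symmetry $(x,y,z)\mapsto(-x,-y,z)$.
\end{proof}

The first $199$ polynomials do not have to be computed. The proof uses only
that there are finitely many of them.

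\subsection{Remarks on other quadratic systems}

The particular constants in \eqref{eqn-4-1} are unimportant. Suppose that
vector polynomials $U_n$ satisfy, for $n\ge3$,
$$
\abs{U_n'+nU_n}\le\alpha\abs{U_n}+\beta\bigl(\abs{U_{n-1}}+\abs{U_{n-2}}\bigr)
+\gamma\sum_{j=1}^{n-1}\abs{U_j}\abs{U_{n-j}}
$$
with $\alpha,\beta,\gamma>0$. Replace $1/4$ in \eqref{eqn-4-2} by
$\epsilon=1/(4\gamma)$. The inductive step becomes
$(n/2-\alpha)M\le(2\beta+n/4)\epsilon$, which gives $M\le\epsilon$ as soon as
$n\ge\max(3,4\alpha+8\beta)$.

An inequality of this kind holds for every formal solution \eqref{eqn-1-2}
with constant leading coefficients, whatever values replace the parameters
$10$, $28$ and $8/3$. It also holds for the plane quadratic systems
$$
dx/dt=x(a_0+a_1x+a_2y),\qquad dy/dt=y(b_0+b_1x+b_2y)
$$
of Hille \cite{Hille74}, for every formal solution
$(x,y)=\sum_{n\ge0}U_n(\eta)\tau^{n-1}$ with $U_0$ constant. In both cases
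one separates the terms $j=0$ and $j=n$ of the Cauchy products, as in
Section 3. All these formal solutions therefore converge to true solutions
in a slit disc.

\section{Psi series and the Riemann surface}

Theorem \ref{thm-1-1} is now proved. Viswanath and \c{S}ahuto\u{g}lu also
describe how the radius depends on $C$ and on the branch of the logarithm,
and we show here that Lemma \ref{lem-4-1} gives this information too. We
regard $\eta\in\mathbb{C}$ as the coordinate on the Riemann surface of the
logarithm, so that $\tau=\bar be^\eta$.

Only at this point do the degrees matter. The next lemma is Lemma 3.1 of
\cite{VS}. We give a proof that avoids computing $U_3$ and $U_4$.

\begin{lem}
The degree of $U_n$ is at most $n/2$.
\label{lem-5-1}
\end{lem}

\begin{proof}
Table \ref{table-1} covers $n\le2$. Let $n\ge3$ and assume the claim for
smaller indices. By \eqref{eqn-3-3}, $F_n$ has degree at most $n/2$. By
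Section 3, so does every coordinate of $U_n$ in the basis \eqref{eqn-3-4},
except possibly the $v_4$ coordinate of $U_4$. That coordinate is an
antiderivative of the $v_4$ coordinate of $F_4$.

The linear form $\ell(x,y,z)=y-iz$ vanishes on $v_{-1}$ and $v_2$ but not on
$v_4$. It is thus enough to show that $\ell(F_4)$ has degree at most $1$.
The only part of $F_4$ that can have degree $2$ is $(0,-x_2z_2,x_2y_2)$, and
$$
\ell(0,-x_2z_2,x_2y_2)=-ix_2\,\ell(U_2).
$$
Here $x_2$ has degree $1$, and $\ell(U_2)$ is constant by \eqref{eqn-3-5}.
\end{proof}

\begin{thm}
There is a constant $K\ge1$, depending only on $D$, such that
\begin{equation}
\abs{U_n(\eta)}\le\tfrac14\bigl(K(1+\abs{\eta+C})\bigr)^{n/2}
\qquad(n\ge1,\ \eta\in\mathbb{C}).
\label{eqn-5-1}
\end{equation}
The psi series \eqref{eqn-1-2} converge absolutely and locally uniformly,
and satisfy \eqref{eqn-1-1}, on the part of the Riemann surface where
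$K\abs{\tau}^2(1+\abs{\eta+C})<1$.
\label{thm-5-2}
\end{thm}

\begin{proof}
By Lemmas \ref{lem-3-1} and \ref{lem-5-1}, we can choose $K\ge1$, depending
only on $D$, so that \eqref{eqn-5-1} holds for $1\le n<200$. Fix
$\eta_0\in\mathbb{C}$ and put
$$
r=\frac1{K(1+\abs{\eta_0+C})},\qquad a=\eta_0-\log r.
$$
If $0<s\le r$ and $\eta=a+\log s$, then
$$
K(1+\abs{\eta+C})\le K(1+\abs{\eta_0+C})\Bigl(1+\log\frac rs\Bigr)
\le\frac1r\cdot\frac rs=\frac1s.
$$
So \eqref{eqn-4-2} holds for $1\le n<200$, and by Lemma \ref{lem-4-1} it
holds for all $n\ge1$. At $s=r$ it is the inequality \eqref{eqn-5-1} at
$\eta_0$. Convergence follows by comparison with a geometric series, and the
sums satisfy \eqref{eqn-1-1} as in the proof of Theorem \ref{thm-4-2}.
\end{proof}

On the branch reached after $k$ turns around $t_0$, Theorem \ref{thm-5-2}
gives a radius of order at least $\abs{k}^{-1/2}$ for large $\abs{k}$. The
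radius stated in \cite[Section 4.1]{VS} is of order $\abs{k}^{-1}$, although
the better exponent can also be extracted from Lemmas 3.1 and 4.4 of that
paper.

\section{Conclusion}

The Lorenz psi series converge because a quadratic nonlinearity produces
about $n$ products at order $n$, while integration from the singular point
divides by a multiple of $n$. Comparing the $n$th term with
$\abs{t-t_0}^{n/2}$ turns this count into a proof in which the logarithms
need no separate treatment. The eigenvalues of the recursion serve only to
construct the series and locate the constants $C$ and $D$, and the degrees
serve only to estimate the radius on distant branches. The argument starts
from a formal solution, so it does not address Question 1.1 of \cite{VS},
which asks whether every singularity of the Lorenz system is of this type.

\end{document}
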